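\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{conjecture}[proposition]{Conjecture}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Un}{U}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
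\newcommand{\Hs}{\mathsf{H}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Convex domains with prescribed automorphism group]{Kobayashi hyperbolic convex domains with prescribed automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that every closed subgroup of a connected semisimple Lie group is the automorphism group of a smooth Kobayashi hyperbolic convex domain which is not biholomorphic to a bounded convex domain. This covers all closed linear groups and all simply connected Lie groups. We also find connected Lie groups which cannot act effectively on any Kobayashi hyperbolic convex domain.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks which Lie groups are automorphism groups of Kobayashi hyperbolic convex domains. We realize every closed linear group, every connected semisimple Lie group, and every simply connected Lie group, and we show that some connected Lie groups do not occur. None of our domains is biholomorphic to a bounded convex domain. So the phenomenon that Zimmer~\cite{Z2020} found for tube domains, in response to a problem of Forn{\ae}ss and Kim~\cite[Problem 14]{FK2015}, occurs with each of these groups.

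Without convexity the question has a long history. Bedford--Dadok~\cite{BD1987} and Saerens--Zame~\cite{SZ1987} realized compact Lie groups on bounded strongly pseudoconvex domains. Tumanov and Shabat realized connected linear groups~\cite{TS1990}, and recently connected semisimple groups~\cite{ST2025}, on strongly pseudoconvex domains biholomorphic to bounded ones. Winkelmann~\cite{W2004} and Kan~\cite{K2007} realized all connected Lie groups on complete hyperbolic Stein manifolds.

These constructions use thin neighborhoods of an orbit, and the known results for convex domains point toward rigidity instead. By Frankel~\cite{F1989}, a hyperbolic convex domain which covers a compact manifold is symmetric. By Zimmer~\cite{Z2018}, if a bounded convex domain has $C^{1,\epsilon}$ boundary and its limit set meets two closed complex faces, then its automorphism group has finitely many components, and the identity component is an almost direct product of a compact group and a simple group of rank one. Our main result shows that for unbounded domains there is no structure theorem of this kind.

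\begin{theorem}\label{thm:main} Let $G$ be a closed subgroup of a connected semisimple Lie group. Then for some $d$ there is a Kobayashi hyperbolic convex domain $\Omega \subset \Cb^d$ with $C^\infty$ boundary such that
\begin{enumerate}
\item $\Aut(\Omega)$ is isomorphic to $G$ as a Lie group,
\item $\Omega$ is not biholomorphic to a bounded convex domain.
\end{enumerate}
\end{theorem}

The group $G$ may be disconnected or discrete, and the semisimple group may have infinite center. We record two consequences.

\begin{corollary}\label{cor:linear} Every closed subgroup of $\GL_n(\Rb)$, for instance $\SL_n(\Zb)$, is the automorphism group of a Kobayashi hyperbolic convex domain.
\end{corollary}

\begin{corollary}\label{cor:sc} Every simply connected Lie group is the automorphism group of a Kobayashi hyperbolic convex domain. In particular, every finite dimensional real Lie algebra is the Lie algebra of such an automorphism group.
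\end{corollary}

Since hyperbolic convex domains are biholomorphic to bounded domains, Theorem~\ref{thm:main} also enlarges the class of groups realized on bounded domains in~\cite{TS1990,ST2025}. Our boundaries are not strongly pseudoconvex: they contain Levi flat pieces, and these are used to prove (2).

The theorem of Winkelmann and Kan, on the other hand, has no convex version.

\begin{theorem}\label{thm:nilpotent} Let $N$ be a simply connected nilpotent Lie group with one dimensional center, and let $\Lambda \cong \Zb$ be a subgroup of the center. Then the following are equivalent:
\begin{enumerate}
\item $N/\Lambda$ is the automorphism group of a Kobayashi hyperbolic convex domain,
\item $N/\Lambda$ acts effectively on a Kobayashi hyperbolic convex domain,
\item $\dim N \leq 3$.
\end{enumerate}
\end{theorem}

All actions in this paper are continuous and by biholomorphisms. When $N$ is the Heisenberg group of dimension $2n+1$ we write $\Hs_n = N/\Lambda$. Thus $\Hs_1$ occurs and $\Hs_2$ does not.

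The constructions rest on the following notion. Here $\Hess$ is the real Hessian.

\begin{definition}\label{def:sc} A \emph{strongly convex action} of a Lie group $G$ consists of a proper action on a convex domain $D \subset \Cb^d$ and a smooth invariant function $\Phi : D \rightarrow (0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] $\inf \Phi = 0$, the set $\{\Phi \leq 1\}$ is closed in $\Cb^d$, and every real affine function bounded on $\{\Phi<1\}$ is constant.
\item[(b)] For each compact $L \subset D$ there is $C>0$ such that
\begin{align*}
\norm{dg_z(v)}^2 + \norm{d^2g_z(v,v)} \leq C \Hess \Phi_z(v,v)
\end{align*}
for all $v \in \Cb^d$, $z \in D$, and $g \in G$ with $gz \in L$.
\item[(c)] Some $p \in D$ with $\Phi(p)<1/2$ has trivial stabilizer and totally real orbit.
\end{enumerate}
\end{definition}

These properties pass to closed subgroups. Using (b) we will produce many invariant convex functions, and then store them in the fibers of a larger domain whose base is rigid.

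\begin{proposition}\label{prop:realize} If $G$ has a strongly convex action, then the conclusion of Theorem~\ref{thm:main} holds for $G$.
\end{proposition}

\begin{proposition}\label{prop:exist} Every connected semisimple Lie group has a strongly convex action, and so does $\Hs_1$.
\end{proposition}

We will also establish two obstructions. The first comes from an isoperimetric inequality and the second from a Chern--Simons form.

\begin{proposition}\label{prop:distortion} Suppose a connected Lie group $G$ acts on a Kobayashi hyperbolic convex domain and a central circle $T \leq G$ acts non-trivially. Fix a left invariant Riemannian metric on $G$. Then there is $C>0$ such that every smooth loop of length $L \geq 1$ which is homotopic to $j$ times $T$ satisfies $\abs{j} \leq CL^2$.
\end{proposition}

\begin{proposition}\label{prop:heis} If $\Hs_2$ acts on a Kobayashi hyperbolic convex domain, then its center acts trivially.
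\end{proposition}

The results above follow quickly from these four propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main} and its corollaries assuming Propositions~\ref{prop:realize} and~\ref{prop:exist}] For the theorem, restrict the action in Proposition~\ref{prop:exist} to $G$ and apply Proposition~\ref{prop:realize}. Corollary~\ref{cor:linear} follows since $\GL_n(\Rb)$ is a closed subgroup of $\SL_{n+1}(\Rb)$.

Let $G = R \rtimes S$ be a Levi decomposition of a simply connected group, and let $Z$ be the kernel of the map from $S$ to its simply connected complexification. Then $Z$ acts trivially on $R$, so it is discrete and central in $G$. The radical $R$ and the Levi subgroup $S/Z$ of $G/Z$ have faithful representations. Hence so does $G/Z$ \cite[Chapter XVIII]{H1965}, and one can be chosen with closed image~\cite{G1950}. The natural map $G \rightarrow G/Z \times S$ is a closed embedding. So $G$ is a closed subgroup of some $\SL_n(\Rb) \times S$.
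\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent} assuming Propositions~\ref{prop:realize}--\ref{prop:heis}] If $\dim N \leq 3$, then $N/\Lambda$ is a circle or $\Hs_1$, so (3) implies (1). Clearly (1) implies (2). Assume (2) and let $s$ be the step of $N$. The center is the last non-trivial term of the lower central series. So an $s$-fold commutator of suitable elements $\exp(j^{1/s}\xi_1), \dots, \exp(j^{1/s}\xi_s)$ is the $j$-th power of a generator of $\Lambda$. This gives a loop of length $O(j^{1/s})$ homotopic to $j$ times the central circle. By Proposition~\ref{prop:distortion}, $s \leq 2$, so $N/\Lambda$ is a circle or some $\Hs_n$. If $n \geq 2$, then $\Hs_n$ contains $\Hs_2$, contradicting Proposition~\ref{prop:heis}.
\end{proof}

\begin{remark} The automorphism group of a convex domain can be finitely generated and not residually finite: apply Theorem~\ref{thm:main} to the preimage of ${\rm Sp}_4(\Zb)$ in the universal cover of ${\rm Sp}_4(\Rb)$, see~\cite{D1978}.
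\end{remark}

We do not obtain a complete classification. By~\cite{CMPS2011}, the radical of a connected Lie group is linear exactly when the fundamental group is undistorted in the universal cover. Proposition~\ref{prop:distortion} allows a central circle at most quadratic distortion, and $\Hs_1$ and $\Hs_2$ show that the quadratic case can go either way. This suggests the following.

\begin{conjecture} Every connected Lie group with linear radical is the automorphism group of a Kobayashi hyperbolic convex domain.
\end{conjecture}

We expect bounded convex domains to behave differently, but we have no proof.

\begin{conjecture} No lattice in a simple Lie group of real rank at least two is the automorphism group of a bounded convex domain.
\end{conjecture}

\section{Preliminaries}

\subsection{The Kobayashi metric} Let $k_\Omega$ and $K_\Omega$ denote the Kobayashi metric and distance, normalized so that $K_{\mathbb D}(0,r) = \tanh^{-1} r$. A general reference is~\cite{A1989}.

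\begin{theorem}[Barth~\cite{B1980}, see also~\cite{BS2009}]\label{thm:barth} A convex domain $\Omega$ is Kobayashi hyperbolic if and only if it contains no complex affine line. In that case $\Omega$ is biholomorphic to a bounded domain and closed $K_\Omega$-balls are compact.
\end{theorem}

\begin{observation}\label{obs:convex} Let $\Omega$ be a hyperbolic convex domain.
\begin{enumerate}
\item The set $\{(z,v) : k_\Omega(z;v) \leq 1\}$ is convex, and so are $K_\Omega$-balls.
\item If $K_\Omega(z,w) \leq 1/3$, then $k_\Omega(w;\cdot) \leq 2k_\Omega(z;\cdot)$.
\end{enumerate}
\end{observation}

\begin{proof} For (1), take convex combinations of holomorphic disks, and then of curves. For (2), let $\lambda$ be a real affine function which is positive on $\Omega$. It is the real part of a holomorphic map to a half plane, so $\lambda(z) \leq e^{2/3}\lambda(w) < 2\lambda(w)$. Hence $2w-z \in \Omega$. Now apply (1) to $(z,v)$ and $(2w-z,0)$.
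\end{proof}

\subsection{Automorphisms} If $\Omega$ is biholomorphic to a bounded domain, then by theorems of H. Cartan $\Aut(\Omega)$ is a Lie group, and an automorphism is determined by its value and derivative at one point. We also use that a continuous action of a Lie group by diffeomorphisms is smooth. The next lemma is classical too.

\begin{lemma}\label{lem:family} Suppose $U$ is a domain, $\Omega$ is biholomorphic to a bounded domain, and $f : U \times \Omega \rightarrow \Omega$ is holomorphic. If $f(u_0,\cdot) \in \Aut(\Omega)$ for some $u_0$, then $f(u,\cdot)$ does not depend on $u$.
\end{lemma}

\begin{proof} We may assume that $\Omega$ is bounded, $u_0=0$, and $f(0,z)=z$. If $P(u,z)$ is the lowest non-zero homogeneous term in $u$ of $f(u,z)-z$, then the corresponding term for the $j$-th iterate of $f(u,\cdot)$ is $jP$. This contradicts the Cauchy estimates.
\end{proof}

\begin{lemma}\label{lem:fixed} If a circle acts on a hyperbolic convex domain $\Omega$, then its fixed set $V$ is non-empty and there is a holomorphic retraction $\Omega \rightarrow V$.
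\end{lemma}

\begin{proof} Fix an orbit $O$. The invariant convex domains $\{z : \max_{w \in O} K_\Omega(z,w) < R\}$ are relatively compact in $\Omega$ and exhaust it. Brouwer's theorem, applied to a topological generator, gives a fixed point. By Vigu\'e~\cite{V1985}, a non-empty fixed set of a holomorphic self-map of a bounded convex domain is a holomorphic retract. As $R \rightarrow \infty$, a subsequence of the resulting retractions converges.
\end{proof}

\subsection{Midpoints} Suppose $F$ is a biholomorphism from a domain $\Omega$ onto a convex domain. Set
\begin{align*}
\Gamma^F_p = (dF_p)^{-1} \circ d^2F_p, \qquad M_F(p,q) = F^{-1}\left( \tfrac12 F(p) + \tfrac12 F(q) \right).
\end{align*}
Taylor's formula gives
\begin{align}\label{eq:taylor}
M_F(p+v,p-v) = p + \tfrac12 \Gamma^F_p(v,v) + O(\norm{v}^4).
\end{align}

\begin{lemma}[Frankel~\cite{F1989}]\label{lem:frankel} If $\Omega$ is a hyperbolic convex domain and $p \in \Omega$, then $\{\Gamma^g_p : g \in \Aut(\Omega)\}$ is bounded.
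\end{lemma}

\begin{proof} For small $v$, the map $\zeta \mapsto M_g(p+\zeta v, p-\zeta v)$ is an even holomorphic disk in $\Omega$. Viewing it as a function of $\zeta^2$, we get $k_\Omega(p;\Gamma^g_p(v,v)) \leq 2$ from~\eqref{eq:taylor}.
\end{proof}

\section{Biholomorphisms onto convex domains}

In this section we show that a Levi flat piece of the boundary constrains every convex model of a domain. Arguments of this type go back to Suffridge~\cite{S1970} for the polydisk and to Mok--Tsai~\cite{MT1992} for symmetric domains.

\begin{lemma}\label{lem:rigid} Let $\Omega \subset \Cb^d$ be a domain, $\Sigma \subsetneq \Cb$ a convex domain, and $\ell$ a complex linear function with $\ell(\Omega) \subset \Sigma$. Suppose that $U + \Sigma e \subset \Omega$, where $\ell(e)=1$ and $U$ is a non-empty connected open subset of $\ker \ell$. If $F$ is a biholomorphism from $\Omega$ onto a convex domain, then
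\begin{align*}
\ell\left(\Gamma^F_p(v,v)\right) = \ell\left(\Gamma^F_p(e,e)\right) \ell(v)^2
\end{align*}
for all $p \in \Omega$ and $v \in \Cb^d$.
\end{lemma}

\begin{proof} For $c,c' \in U$ define $h_{c,c'} : \Sigma^2 \rightarrow \Sigma$ by
\begin{align*}
h_{c,c'}(\zeta,\zeta') = \ell\big( M_F(c+\zeta e, c'+\zeta' e) \big).
\end{align*}
We have $h_{c,c}(\zeta,\zeta)=\zeta$. So by Lemma~\ref{lem:family}, $h_{c,c'}(\zeta,\zeta)=\zeta$ for all $c,c'$.

Let $a,b$ be the two partial derivatives of $h_{c,c'}$ at $(\zeta,\zeta)$. Then $a+b=1$. After uniformizing $\Sigma$, the Schwarz lemma gives $\abs{a}+\abs{b} \leq 1$. So $a$ is real. It is also holomorphic in $(c,c',\zeta)$, hence constant, and by symmetry $a=b=1/2$.

Therefore $h_{c,c'}(\zeta,\zeta') - \frac12(\zeta+\zeta')$ is divisible by $(\zeta-\zeta')^2$. By~\eqref{eq:taylor}, for $p \in U+\Sigma e$ the quadratic form $\ell(\Gamma^F_p(v,v))$ is a multiple of $\ell(v)^2$. This proves the identity on an open set, and so on all of $\Omega$.
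\end{proof}

\section{Proof of Proposition~\ref{prop:realize}}

Let $D$, $\Phi$, $p$ be as in Definition~\ref{def:sc}, and put $D_1 = \{\Phi<1\}$. Taking $g$ to be the identity in (b) shows that $\Hess \Phi$ is positive definite. So $D_1$ is convex and contains no real line.

\subsection{Invariant convex functions} The action is proper and $p$ has trivial stabilizer. So $D/G$ is a manifold near the image of $p$, and there $D \rightarrow D/G$ is a principal bundle. Take a bump function on this manifold which equals one near the image of $p$, its products with local coordinates, and enough copies of the zero function. We obtain smooth invariant functions $\eta_1=0,\eta_2,\dots,\eta_m$ on $D$, with $m \geq 8$, supported in $G \cdot L$ for some compact $L$, such that
\begin{align}\label{eq:separate}
z \text{ near } p, \ \ z' \in D, \ \ \eta_j(z')=\eta_j(z) \text{ for all } j \quad \Longrightarrow \quad z' \in G \cdot z.
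\end{align}
If $gz \in L$, then differentiating $\eta_j = \eta_j \circ g$ twice at $z$ and using (b) gives $\abs{\Hess \eta_j} \leq C \Hess \Phi$. So $\Phi + \epsilon \eta_j$ is convex for small $\epsilon>0$.

Fix $z_0$ with $\Phi(z_0)<\Phi(p)$. Shrinking $\epsilon$, we can choose $a>0$ and $b \in \Rb$ so that the invariant convex functions $\Phi_j = a(\Phi+\epsilon \eta_j - b)$ satisfy
\begin{align*}
\Phi_j(z_0)<0<\Phi_j(p) \qquad \text{and} \qquad \Phi_j < 1/2 \text{ on } D_1.
\end{align*}

\subsection{A rigid base} Fix a smooth function $\chi : \Rb \rightarrow \Rb$ with $\chi=0$ on $(-\infty,1/2]$, $\chi''>0$ on $(1/2,\infty)$, and $\chi(1)=1$. Let
\begin{align*}
\vartheta(\zeta) = \chi(\Imag \zeta) + \chi(-\Imag \zeta) + \chi(-\Real \zeta), \qquad \Sigma = \{\vartheta<1\} \subset \Cb.
\end{align*}
Then $\Sigma$ is a half strip with rounded corners, contained in $\{ \abs{\Imag \zeta}<1, \ \Real \zeta>-1\}$. The only complex affine automorphism of $\Sigma$ is the identity.

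Fix $1/4<\lambda_1<\dots<\lambda_m<1/2$. For $u \in \Cb^m$ put $\ell_j(u)=u_j$ when $1 \leq j \leq m$, and $\ell_0(u) = \sum \lambda_j u_j$. Let
\begin{align*}
\Theta = \sum_{j=0}^m \vartheta \circ \ell_j, \qquad W = \{\Theta<1\} \subset \Cb^m.
\end{align*}
Let $e_1,\dots,e_m$ be the standard basis and $e_0 = (1,\dots,1)/\sum \lambda_j$. Then $\ell_i(e_i)=1$ and $0 \leq \ell_j(e_i)<1/2$ for $j \neq i$. Hence for all small $c \in \ker \ell_i$,
\begin{align}\label{eq:sections}
\Theta(c+\zeta e_i) = \vartheta(\zeta) \quad \text{for all } \zeta \in \overline{\Sigma}.
\end{align}
In particular $\ell_i(W)=\Sigma$.

\begin{lemma}\label{lem:W} The only complex affine automorphism $A$ of $W$ is the identity.
\end{lemma}

\begin{proof} Consider the complex hyperplanes which meet $\partial W$ in a set with non-empty relative interior. By~\eqref{eq:sections} these include $\{\ell_i=\zeta\}$ for $\zeta \in \partial\Sigma$. Conversely, $\vartheta$ is subharmonic and $\Delta \vartheta>0$ wherever $\vartheta>0$. So some $\ell_j$ is constant on any such hyperplane.

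It follows that there is a permutation $\pi$ such that $\ell_j \circ A$ is an affine function of $\ell_{\pi(j)}$. That affine function preserves $\Sigma$, so $\ell_j \circ A = \ell_{\pi(j)}$. Up to scale, the only linear relation among the $\ell_j$ is $\ell_0 = \sum \lambda_j \ell_j$. Its coefficients have distinct absolute values, so $\pi$ is the identity.
\end{proof}

\subsection{The domain} Define
\begin{align*}
\Omega = \Big\{ (z,u) \in D \times \Cb^m : \chi(\Phi(z)) + \Theta(u) + \sum_{j=1}^m \chi\big(\Phi_j(z) + \Imag u_j - \tfrac12\big) < 1 \Big\}.
\end{align*}
The defining function is smooth and convex, it takes the value $0$, and by (a) the set where it is at most $1$ is closed in $\Cb^{d+m}$. So $\Omega$ is a convex domain with smooth boundary. If $D_0$ is a small ball around $z_0$, then
\begin{align}\label{eq:between}
D_0 \times W \subset \Omega \subset D_1 \times W.
\end{align}
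In particular $\Omega$ is hyperbolic. The fiber $\Omega_u = \{z : (z,u) \in \Omega\}$ equals $D_1$ for $u$ near $0$. The group $G$ acts effectively on $\Omega$ by $g(z,u)=(gz,u)$.

\begin{lemma}\label{lem:affine} If $F$ is a biholomorphism from $\Omega$ onto a convex domain, then $u \circ F^{-1}$ is affine. In particular, $F(\Omega)$ is unbounded.
\end{lemma}

\begin{proof} View each $\ell_j$ as a function of $(z,u)$. By~\eqref{eq:sections} and~\eqref{eq:between}, Lemma~\ref{lem:rigid} applies to it. So at each point of $\Omega$ we have $\ell_j(\Gamma^F(v,v)) = a_j \ell_j(v)^2$ for some numbers $a_j$. Then
\begin{align*}
a_0 \Big( \sum_{j \geq 1} \lambda_j \ell_j(v) \Big)^2 = \sum_{j \geq 1} \lambda_j a_j \ell_j(v)^2
\end{align*}
for all $v$. The mixed terms give $a_0=0$, and then every $a_j$ vanishes. Differentiating $(\ell_j \circ F^{-1}) \circ F = \ell_j$ twice now shows that $d^2(\ell_j \circ F^{-1})=0$. The last claim holds because $\ell_1(\Omega)=\Sigma$ is unbounded.
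\end{proof}

\subsection{The automorphism group} Let $F \in \Aut(\Omega)$. By Lemma~\ref{lem:affine}, $u \circ F$ is affine. Its imaginary part is bounded on $D_1 \times \{0\}$, so by (a) it does not depend on $z$. It therefore defines an affine automorphism of $W$, and Lemma~\ref{lem:W} gives $F(z,u) = (f(z,u),u)$.

For $u$ near $0$ the map $f(\cdot,u)$ is an automorphism of $D_1$. By Lemma~\ref{lem:family} and analytic continuation, $f$ does not depend on $u$. So $f \in \Aut(D_1)$, and $f$ preserves every fiber $\Omega_u$.

Let $1/2 \leq s<1$. The fiber over $-se_1$ is $\{\chi \circ \Phi < 1-\chi(s)\}$. Hence $f$ preserves $\{\Phi \leq 1/2\}$. A point $z$ of this set lies in the fiber over $ise_j$, where $j \geq 1$, exactly when
\begin{align*}
\chi(s) + \chi\big(\Phi_j(z) + s - \tfrac12\big) < 1.
\end{align*}
The supremum of such $s$ equals $1$ if $\Phi_j(z) \leq 0$. Otherwise it is less than $1$ and it determines $\Phi_j(z)$. So $\Phi_j \circ f = \Phi_j$ near $p$ for all $j$. Since $\eta_1=0$, the same holds for each $\eta_j$. By~\eqref{eq:separate}, near $p$ we can write $f(z) = g(z)z$ with $g(z) \in G$ depending smoothly on $z$.

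We finish as in~\cite{BD1987,SZ1987}. For $z$ near $p$, the difference between $df_z$ and the derivative at $z$ of the automorphism $g(z)$ is complex linear. Its image is tangent to the orbit of $f(z)$, which is totally real. So the difference vanishes, and $g(z)$ is constant near $p$. Thus $f \in G$. The map $G \rightarrow \Aut(\Omega)$ is then a continuous bijective homomorphism, and hence an isomorphism of Lie groups. \qed

\section{Holomorphic cocycles}

A non-linear group will act linearly on a base domain, and its center will act on fibers over that base. In this section we construct the required cocycles. Here and in the next section, dots denote derivatives along a real affine line.

\subsection{Sectors of matrices} Let $\Pc$ be the cone of positive definite real symmetric $n \times n$ matrices. The group $\GL_n(\Rb)$ acts transitively by $g \cdot X = gXg^t$. It preserves the complete non-positively curved metric $\norm{V}_X = \norm{X^{-1/2}VX^{-1/2}}_{\rm HS}$. It also acts on the convex cones of complex symmetric matrices
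\begin{align*}
\Tc_\epsilon = \{ Z=X+iY : -\epsilon X < Y < \epsilon X \},
\end{align*}
which appear in~\cite{ST2025} as well. Moving $X$ to the identity gives the following form of the Cauchy estimates.

\begin{observation}\label{obs:cauchy} If $f$ is a holomorphic map from $\Tc_{\epsilon_0}$ to a Banach space, then its derivatives of order at most three at any $Z \in \Tc_{\epsilon_0/2}$, measured with $\norm{\cdot}_{\Real Z}$, are at most $C(n,\epsilon_0) \sup \norm{f}$.
\end{observation}

On $\Tc_\epsilon$ put $X_\pm = X \pm Y/\epsilon$ and
\begin{align*}
\phi = (\det X_+ \det X_-)^{\frac{1}{4n}}, \qquad \nu^2 = \frac{1}{8n} \Big( \|\dot X_+\|_{X_+}^2 + \|\dot X_-\|_{X_-}^2 \Big).
\end{align*}
Both are $\SL_n(\Rb)$-invariant. If $\mu_1,\dots,\mu_{2n}$ are the eigenvalues of the two matrices $X_\pm^{-1}\dot X_\pm$, then the first two derivatives of $\log \phi$ are $\frac{1}{4n}\sum \mu_i$ and $-\frac{1}{4n}\sum \mu_i^2 = -2\nu^2$. Using the Cauchy--Schwarz inequality and $X_\pm \leq 2X$, we get
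\begin{align}\label{eq:phi}
|\dot\phi| \leq \nu\phi, \qquad -\ddot\phi \geq \nu^2\phi, \qquad 16n\,\nu^2 \geq \|\dot X\|_X^2 + \epsilon^{-2}\|\dot Y\|_X^2.
\end{align}

\begin{lemma}\label{lem:smoothing} Let $f$ be a bounded uniformly continuous map from $\Pc$ to a Banach space, and let $\delta>0$. For an integer $l$ define
\begin{align*}
\widehat f(Z) = \int_{\Pc} \mathsf{k}(Z,Q) f(Q)\, dQ, \qquad \mathsf{k}(Z,Q) = c_l \left( \frac{\det Z \det Q}{\det(Z+Q)^2} \right)^l,
\end{align*}
where $dQ$ is the invariant measure and $\int \mathsf{k}(I,Q)\,dQ=1$. If $l$ is large, then $\widehat f$ is bounded and holomorphic on $\Tc_1$, and there is $\epsilon_0>0$ such that $\|\widehat f(Z) - f(\Real Z)\| < \delta$ on $\Tc_{\epsilon_0}$.
\end{lemma}

\begin{proof} The kernel is $\GL_n(\Rb)$-invariant. If $Q$ has eigenvalues $e^{r_i}$, then $\mathsf{k}(I,Q) = c_l \prod (2\cosh(r_i/2))^{-2l}$. This product has a unique maximum at $I$ and decays exponentially, while volume in $\Pc$ grows at most exponentially. So for large $l$ the kernel is integrable, and it concentrates at $I$ as $l \rightarrow \infty$. By invariance, $\widehat f \rightarrow f$ uniformly on $\Pc$.

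For $Z \in \Tc_1$ we have $\abs{\det Z} \leq 2^{n/2}\det X$ and $\abs{\det(Z+Q)} \geq \det(X+Q)$. Hence $\abs{\mathsf{k}(Z,Q)} \leq 2^{nl/2}\mathsf{k}(X,Q)$, and $\widehat f$ is bounded and holomorphic. Fix $l$ large. By Observation~\ref{obs:cauchy}, $\|\widehat f(Z) - \widehat f(X)\| \leq C\epsilon_0$ on $\Tc_{\epsilon_0}$ for small $\epsilon_0$.
\end{proof}

\subsection{Frames} Let $S$ be a connected Lie group and $\rho : S \rightarrow \SL_n(\Rb)$ a continuous homomorphism. We write $gZ$ for $\rho(g) \cdot Z$.

\begin{definition} A \emph{frame of rank $k$} consists of a strongly continuous unitary representation $\pi$ of $S$ on a Hilbert space $\mathcal H$ and a uniformly continuous map $s$ from $\Pc$ to the linear isometries $\Cb^k \rightarrow \mathcal H$ such that
\begin{align*}
\pi(g)s(X) = s(gX)\gamma(g,X)
\end{align*}
for some $\gamma : S \times \Pc \rightarrow \Un(k)$. We call $\gamma$ the \emph{cocycle} of the frame.
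\end{definition}

\begin{lemma}\label{lem:cocycle} Fix a frame of rank $k$ and put $\delta=1/100$. For all small $\epsilon>0$ there are a continuous map $c : S \times \Tc_\epsilon \rightarrow \GL_k(\Cb)$, holomorphic in $Z$, and a smooth Hermitian matrix function $H$ on $\Tc_\epsilon$ such that:
\begin{enumerate}
\item $c(gh,Z)=c(g,hZ)c(h,Z)$ and $c(g,Z)^*H(gZ)c(g,Z)=H(Z)$,
\item for $X \in \Pc$ we have $H(X)=I$ and $c(g,X) = b(gX)^{-1}\gamma(g,X)b(X)$, where $b : \Pc \rightarrow \GL_k(\Cb)$ is continuous,
\item $\norm{H-I} \leq \delta$, $\|\dot H\| \leq \delta\nu$, and $\|\ddot H\| \leq \delta\nu^2$,
\item $\norm{c} \leq C$, $\norm{\dot c} \leq C\nu$, and $\norm{\ddot c} \leq C\nu^2$, with $C$ independent of $g$ and $Z$.
\end{enumerate}
\end{lemma}

\begin{proof} Apply Lemma~\ref{lem:smoothing} to $s$ and to the projections $P=ss^*$, with a very small error. On $\Tc_{\epsilon_0}$ let $\Pi(Z)$ be the Riesz projection of $\widehat P(Z)$ for the part of the spectrum near $1$. It is holomorphic and uniformly close to $P(\Real Z)$, so it has rank $k$. Since the kernel $\mathsf k$ is invariant, $\Pi(gZ) = \pi(g)\Pi(Z)\pi(g)^{-1}$.

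The map $A_1 = \Pi\,\widehat s$ is holomorphic and uniformly close to $s(\Real Z)$. So $A_1(\overline Z)^*A_1(Z)$ is holomorphic and close to $I$, and
\begin{align*}
A(Z) = A_1(Z) \big( A_1(\overline Z)^*A_1(Z) \big)^{-1/2}
\end{align*}
is bounded and holomorphic, with the same image as $\Pi(Z)$. We have $A(\overline Z)^*A(Z)=I$ for real $Z$, and hence for all $Z$. Define
\begin{align*}
c(g,Z) = A(g\overline Z)^*\pi(g)A(Z), \qquad H(Z) = A(Z)^*A(Z).
\end{align*}
Then $\pi(g)A(Z) = A(gZ)c(g,Z)$, which gives (1). For (2), write $A(X) = \Pi(X)s(X)b(X)$. For $\epsilon \leq \epsilon_0/2$, part (4) follows from Observation~\ref{obs:cauchy} and~\eqref{eq:phi}.

By Observation~\ref{obs:cauchy}, the derivatives of $H$ of order at most three are bounded on $\Tc_{\epsilon_0/2}$. Also $H-I$ and all its $X$-derivatives vanish when $Y=0$. So on $\Tc_\epsilon$, with $C$ independent of $\epsilon$ and all norms of tangent vectors taken at $X$,
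\begin{gather*}
\norm{H-I} \leq C\epsilon, \qquad \|\dot H\| \leq C\big(\epsilon\|\dot X\| + \|\dot Y\|\big), \\
\|\ddot H\| \leq C\big(\epsilon\|\dot X\|^2 + \|\dot X\|\|\dot Y\| + \|\dot Y\|^2\big).
\end{gather*}
By~\eqref{eq:phi} these bounds are $O(\epsilon)$, $O(\epsilon\nu)$, and $O(\epsilon\nu^2)$. So (3) holds for small $\epsilon$.
\end{proof}

\section{Proof of Proposition~\ref{prop:exist}}

We first prove a general criterion, and then check it for the groups in question.

\begin{proposition}\label{prop:criterion} Let $S$ be a connected Lie group and $\rho : S \rightarrow \SL_n(\Rb)$ a continuous homomorphism whose image is closed and does not contain $-I$. Suppose there is a frame of rank $k$ with cocycle $\gamma_0$, and there are $a \geq 0$ frames of rank one with cocycles $e^{i\kappa_1},\dots,e^{i\kappa_a}$, where $\kappa_j : S \times \Pc \rightarrow \Rb$ is continuous and vanishes at the identity of $S$. If for each $X \in \Pc$ the homomorphism
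\begin{align*}
\ker\rho \rightarrow \Un(k) \times \Rb^a, \qquad g \mapsto \big(\gamma_0(g,X),\kappa_1(g,X),\dots,\kappa_a(g,X)\big)
\end{align*}
is injective and proper, then $S$ has a strongly convex action.
\end{proposition}

\subsection{The action} Fix a small $\epsilon$ and let $c_j,H_j$ for $0 \leq j \leq a$ be given by Lemma~\ref{lem:cocycle}. Let $j \geq 1$. By part (2) of that lemma, $c_j$ has a continuous logarithm on $S \times \Pc$, and hence on $S \times \Tc_\epsilon$. So $c_j = e^{i\tau_j}$, where $\tau_j$ vanishes at the identity of $S$. Since $S$ is connected, $\tau_j$ is an additive cocycle. Put $\beta_j = \frac12 \log H_j$. Lemma~\ref{lem:cocycle} gives
\begin{gather*}
\beta_j(gZ) = \beta_j(Z) + \Imag \tau_j(g,Z), \\
\abs{\beta_j} \leq \delta, \quad |\dot\beta_j| \leq \delta\nu, \quad |\ddot\beta_j| \leq \delta\nu^2, \quad |\dot\tau_j| \leq C\nu, \quad |\ddot\tau_j| \leq C\nu^2.
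\end{gather*}
If $g \in \ker\rho$, then $\tau_j(g,\cdot)$ is real and holomorphic. So it is constant, and equal to $\kappa_j(g,X)$ for every $X$.

Use coordinates $(Z,v,x,w)$ on $\Tc_\epsilon \times \Cb^k \times \Cb^a \times \Cb^a$, and let $g \in S$ act by
\begin{align*}
Z' = gZ, \quad v' = c_0(g,Z)v, \quad x_j' = x_j + \tau_j(g,Z), \quad w_j' = w_j - x_j^2 + (x_j')^2.
\end{align*}
This action is proper. Indeed, suppose $g_i$ moves a point of a fixed compact set into that set. Then $\rho(g_i)$ is bounded. Since $\rho(S)$ is closed, $g_i = h_ig_i'$ with $h_i$ bounded and $g_i' \in \ker\rho$. The $x$-coordinates show that $\kappa_j(g_i',I)$ is bounded for each $j$, so $g_i'$ is bounded.

Along with $\phi$, the following functions are invariant:
\begin{gather*}
Q = \ip{H_0v,v}/\phi, \qquad \sigma_j = \Imag x_j - \beta_j(Z), \qquad t_j = w_j - x_j^2, \\
\Psi_{j,\pm} = 10\sigma_j^2 - \phi - \Real\big((1 \pm i)t_j\big).
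\end{gather*}
Let $E$ be the set where $\phi>1$ and $\abs{\sigma_j}<\phi$ for all $j$. On $E$ define
\begin{align*}
\Phi_E = \frac{2}{\phi} + Q + \sum_{j,\pm} \left( 2e^{\pm\sigma_j-\phi} + e^{\Psi_{j,\pm}} \right).
\end{align*}

\subsection{Convexity} We estimate each term using~\eqref{eq:phi}. First, $\phi$ is concave and the second derivative of $1/\phi$ is at least $\nu^2/\phi$. On the convex set $\{\phi>1\}$, the second derivative of $\pm\sigma_j-\phi$ is at least $(\phi-\delta)\nu^2 \geq 0$. In particular $E$ is convex.

Next, write $H=H_0$ and $y = \dot v - (\dot\phi/\phi)v$. Then
\begin{align*}
\phi\,\ddot Q &= 2\ip{Hy,y} - \frac{\ddot\phi}{\phi}\ip{Hv,v} + 4\Real\langle \dot Hv,y\rangle + 2\frac{\dot\phi}{\phi}\langle \dot Hv,v\rangle + \langle \ddot Hv,v\rangle \\
&\geq (2-4\delta)\norm{y}^2 + (1-6\delta)\nu^2\norm{v}^2 \geq \tfrac14\norm{\dot v}^2.
\end{align*}

Finally, drop the index $j$ and write $\dot x = \dot x_R + i\dot x_I$. Since $\ddot t = -2\dot x^2$,
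\begin{align*}
\ddot\Psi_\pm = 20\dot\sigma^2 - 20\sigma\ddot\beta - \ddot\phi + 2\big(\dot x_R^2 - \dot x_I^2 \mp 2\dot x_R\dot x_I\big).
\end{align*}
The first term is at least $10\dot x_I^2 - 20\delta^2\nu^2$ and the last is at least $\dot x_R^2 - 6\dot x_I^2$. On $E$ we have $\abs{\sigma}<\phi$ and $\phi>1$, so
\begin{align*}
\ddot\Psi_\pm \geq \abs{\dot x}^2 + (\phi - 20\delta\phi - 20\delta^2)\nu^2 \geq \abs{\dot x}^2.
\end{align*}
Thus every term of $\Phi_E$ is convex.

\begin{lemma}\label{lem:uniform} The function $\Phi_E$ satisfies condition (b) of Definition~\ref{def:sc}.
\end{lemma}

\begin{proof} Fix a compact $L \subset E$ and set $q^2 = \nu^2 + \norm{\dot v}^2 + \norm{\dot x}^2 + \|\dot t\|^2$. On $S \cdot L$ the quantities $\phi$, $\sigma_j$, $t_j$, $\Psi_{j,\pm}$, and $v$ are bounded. There we have
\begin{align*}
|\dot t_j| \leq C\big( |\dot\Psi_{j,+}| + |\dot\Psi_{j,-}| + |\dot x_j| + \nu \big).
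\end{align*}
The second derivative of $e^\Psi$ is $e^\Psi(\ddot\Psi + \dot\Psi^2)$. Together with the estimates above, this gives $q^2 \leq C\ddot\Phi_E$ on $S \cdot L$.

Now suppose $g$ maps $(Z,v,x,w)$ to $(Z',v',x',w') \in L$. Since $\nu$ is invariant, $\|\dot Z'\| \leq C\nu$, and $\ddot Z'=0$. By the bounds on $c_0$ and $\tau_j$, the first derivatives of $v'$ and $x'$ are $O(q)$ and their second derivatives are $O(q^2)$. The same holds for $w_j' = t_j + (x_j')^2$, because $x'$ is bounded and $\ddot t_j = -2\dot x_j^2$. All constants depend only on $L$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion}} Let $D=E^r$ with the diagonal action, where $r = k+n(n+1)/2$. Let $\Phi$ be the sum of the functions $\Phi_E$ of the factors. The action is proper, and (b) follows from Lemma~\ref{lem:uniform}.

On $\{\Phi_E \leq 1\}$ we have $\phi \geq 2$ and $\abs{\sigma_j} \leq \phi - \log 2$. Since $\phi$ extends continuously by zero to $\partial\Tc_\epsilon$, the set $\{\Phi \leq 1\}$ is closed in the ambient vector space. Next take any point of $(\Tc_\epsilon \times \Cb^{k+2a})^r$ and multiply its $Z$-coordinates by $R$. As $R \rightarrow \infty$, we have $\phi \rightarrow \infty$ in each factor while $H_0$ and $\beta_j$ stay bounded. So the point enters $D$ and $\Phi \rightarrow 0$. Hence a real affine function bounded on $\{\Phi<1\}$ does not depend on the $Z$-coordinates. It is then bounded everywhere, and so constant. This proves (a).

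For (c), take $p = (X_i,v_i,0,0)_{1 \leq i \leq r}$, where the $X_i \in \Pc$ span the real symmetric matrices, $X_1=\dots=X_k$, and $v_1,\dots,v_k$ is a basis of $\Cb^k$. Scale the $X_i$ so that $p \in D$ and $\Phi(p)<1/2$. If $g$ fixes $p$, then $\rho(g) = \pm I$, so $g \in \ker\rho$. Then $\gamma_0(g,X_1)=I$ and $\kappa_j(g,X_1)=0$ for all $j$, so $g$ is the identity.

Suppose the vector fields of two elements $\xi,\xi'$ of the Lie algebra satisfy $\xi(p) = i\xi'(p)$. Their $Z$-components are real and so vanish. Thus $\xi,\xi' \in \ker d\rho$. They act on $v_1,\dots,v_k$ by skew-Hermitian matrices $\alpha,\alpha'$ with $\alpha = i\alpha'$, so both matrices vanish. Their $x$-components are real and vanish too. By the injectivity hypothesis, $\xi=\xi'=0$. So the orbit of $p$ is totally real. \qed

\subsection{Semisimple groups} Let $S$ be connected and semisimple. We may assume it is non-trivial. Let $\mathfrak k \oplus \mathfrak p$ be a Cartan decomposition, $K$ the connected subgroup with Lie algebra $\mathfrak k$, and $B$ the solvable factor in an Iwasawa decomposition. The maps $\mathfrak p \times K \rightarrow S$ and $B \times K \rightarrow S$ are diffeomorphisms, and $K$ contains the center of $S$ \cite[Theorems 6.31 and 6.46]{Kn2002}. Since $K$ has a bi-invariant metric, $K \cong K_0 \times \Rb^a$ with $K_0$ compact.

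Let $\rho$ be the adjoint representation, in an orthonormal basis for the inner product given by the Cartan involution. Its kernel is the center, and its image is closed and does not contain $-I$. The orbit of $I \in \Pc$ is $\exp({\rm ad}\,\mathfrak p) \cong S/K$, which is complete and totally geodesic. The closest point projection from $\Pc$ to this orbit is equivariant and $1$-Lipschitz \cite[Proposition II.2.4]{BH1999}. Let $b_X \in B$ be the element which moves $I$ to the projection of $X$. Then
\begin{align*}
g\,b_X = b_{gX}\,h(g,X)
\end{align*}
for a continuous map $h : S \times \Pc \rightarrow K$, and $h(g,X)=g$ when $g$ is central.

Given a representation $\sigma : K \rightarrow \Un(k)$, let $\pi$ be the induced unitary representation of $S$. It acts by left translation on functions $f : S \rightarrow \Cb^k$ with $f(gh)=\sigma(h)^{-1}f(g)$ that are square integrable over $S/K$. For a suitably normalized bump function $\eta$, the formula
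\begin{align*}
(\iota v)(\exp(\xi)h) = \eta(\norm{\xi})\,\sigma(h)^{-1}v \qquad (\xi \in \mathfrak p, \ h \in K)
\end{align*}
defines an isometry $\iota$ with $\pi(h)\iota = \iota\sigma(h)$ for $h \in K$. Set $s(X) = \pi(b_X)\iota$. The element $b_X^{-1}b_{X'} \in B$ moves $I$ by at most the distance from $X$ to $X'$, so $s$ is uniformly continuous. Thus $s$ is a frame with cocycle $\sigma \circ h$.

Apply this to a faithful unitary representation of $K_0$, and to the characters $e^{ir_j}$, where $r_1,\dots,r_a$ are the coordinates on $\Rb^a$. The resulting map $\ker\rho \rightarrow \Un(k) \times \Rb^a$ is the restriction of a closed embedding of $K$. So Proposition~\ref{prop:criterion} applies.

\subsection{The group $\Hs_1$} Choose a basis of the Lie algebra with $[\xi_1,\xi_2]=\xi_0$, such that $t \mapsto \exp(t\xi_0)$ has least period one. Identify $\Hs_1$ modulo its center with $\Rb^2$, and let $\rho$ send an element over $(y_1,y_2)$ to ${\rm diag}(e^{y_1},e^{y_2},e^{-y_1-y_2})$. The map $q(X) = \frac12(\log X_{11},\log X_{22})$ from $\Pc$ to $\Rb^2$ is equivariant and Lipschitz.

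Let $\pi$ be the regular representation, and choose unit vectors $f_\pm$ on which $\exp(t\xi_0)$ acts by $e^{\pm 2\pi it}$. The lines $\Cb\,\pi(g)f_\pm$ form two orthogonal equivariant line bundles $L_\pm$ over $\Rb^2$, which are dual to each other. The elements $\exp\xi_1$ and $\exp\xi_2$ commute and generate a copy of $\Zb^2$. The bundle $(L_+ \oplus L_-)/\Zb^2$ over the $2$-torus has vanishing first Chern class, so it is trivial. Hence $L_+ \oplus L_-$ has a continuous $\Zb^2$-equivariant unitary trivialization $s_0$, which is uniformly continuous by cocompactness.

Then $s_0 \circ q$ is a frame of rank two. Its cocycle at $\exp(t\xi_0)$ has eigenvalues $e^{\pm 2\pi it}$. So Proposition~\ref{prop:criterion} applies with $a=0$. This completes the proof of Proposition~\ref{prop:exist}. \qed

\section{Proof of Propositions~\ref{prop:distortion} and~\ref{prop:heis}}

Suppose a connected Lie group $G$ acts on a hyperbolic convex domain $\Omega \subset \Cb^d$, and $T = \exp(\Rb\xi_0)$ is a central circle of period one. By Lemma~\ref{lem:fixed}, $T$ fixes a point $p$. Define
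\begin{align*}
J(g) = dg_p \in \GL_d(\Cb), \qquad \theta = J^{-1}dJ.
\end{align*}
Then $\theta$ is a matrix valued $1$-form on $G$ with $d\theta = -\theta \wedge \theta$. We use the same letter for an element $\xi$ of the Lie algebra, its left invariant vector field, and its holomorphic vector field on $\Omega$. The chain rule gives
\begin{align*}
\theta_g(\xi) = \Gamma^g_p(\xi(p),\cdot) + d\xi_p.
\end{align*}
By Lemma~\ref{lem:frankel}, \emph{$\theta$ is bounded on left invariant vector fields.} Further, $A = \theta(\xi_0) = d(\xi_0)_p$ is constant and $e^A=I$. So $A$ is diagonalizable with eigenvalues in $2\pi i\Zb$. By Cartan's uniqueness theorem, $A=0$ only if $T$ acts trivially.

\subsection{Proof of Proposition~\ref{prop:distortion}} Let $2\pi im \neq 0$ be an eigenvalue of $A$, and let $r : \Omega \rightarrow V$ be a holomorphic retraction onto the fixed set of $T$. For $z \in V$ consider the projection
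\begin{align*}
P(z) = \int_0^1 e^{-2\pi imt}\, d(\exp t\xi_0)_z \, dt.
\end{align*}
It is holomorphic in $z$ and has operator norm at most one for $k_\Omega(z;\cdot)$. The $2$-form $\varpi = r^*\tr(P\,dP \wedge dP)$ is a pullback of a Chern form. So it is closed, and hence exact on $\Omega$.

If $\psi$ is a holomorphic disk with $\psi(0)=z$ and $\abs{\zeta} \leq \tanh(1/3)$, then by Observation~\ref{obs:convex}(2), $P(r(\psi(\zeta)))$ has operator norm at most $4$ for $k_\Omega(r(z);\cdot)$. The Cauchy estimates then give
\begin{align}\label{eq:varpi}
\abs{\varpi_z(v,w)} \leq C\,k_\Omega(z;v)\,k_\Omega(z;w).
\end{align}

Let $o(g)=gp$ and $P_0=P(p)$. Since $T$ is central, $o(G) \subset V$ and $P \circ o = JP_0J^{-1}$. Using $\tr(P_0\theta \wedge P_0\theta)=0$, we get
\begin{align*}
o^*\varpi = \tr\big(P_0[\theta,P_0] \wedge [\theta,P_0]\big) = -\tr(P_0\theta \wedge \theta) = d\tr(P_0\theta).
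\end{align*}
Let $\gamma : \Rb/L\Zb \rightarrow G$ be a unit speed loop homotopic to $j$ times $T$. The map $o$ collapses $T$ to a point. So by Stokes' theorem,
\begin{align*}
\int_\gamma \tr(P_0\theta) - 2\pi ijm\,{\rm rank}(P_0) = \int_\Delta \varpi
\end{align*}
for any disk $\Delta$ in $\Omega$ with boundary $c = o \circ \gamma$. The first term is $O(L)$. For $\Delta$ we take
\begin{align*}
h(s,t) = \int_0^1 c(s+tu)\,du, \qquad s \in \Rb/L\Zb, \quad 0 \leq t \leq L.
\end{align*}
Notice that $h(\cdot,0)=c$ and $h(\cdot,L)$ is constant. The Kobayashi speed of $c$ is bounded independently of $\gamma$. By Observation~\ref{obs:convex}(1), both partial derivatives of $h$ obey the same bound. So~\eqref{eq:varpi} gives $\int_\Delta \varpi = O(L^2)$, and hence $\abs{j} \leq CL^2$. \qed

\subsection{Proof of Proposition~\ref{prop:heis}} Now let $G=\Hs_2$. Choose a basis $\xi_0,\dots,\xi_4$ of the Lie algebra whose non-zero brackets are $[\xi_1,\xi_2]=[\xi_3,\xi_4]=\xi_0$. The dual left invariant coframe is $\eta,dy_1,\dots,dy_4$, where the $y_i$ are coordinates on $G/T=\Rb^4$, and
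\begin{align*}
d\eta = -\omega, \qquad \omega = dy_1 \wedge dy_2 + dy_3 \wedge dy_4.
\end{align*}
Write $\theta = A\eta + \alpha$. Then $\alpha = \sum \alpha_i\,dy_i$ with bounded matrix coefficients. Since $\theta^2 = \alpha^2 + \eta \wedge [A,\alpha]$ and $\tr(A[A,\alpha])=0$,
\begin{align*}
\tr(A\alpha^2) = \tr(A\theta^2) = -d\tr(A\theta) = \tr(A^2)\,\omega - d\tr(A\alpha).
\end{align*}
In particular $\tr(A\alpha^2)$ is closed. The Chern--Simons form
\begin{align*}
\tr(\theta^3) = \tr(\alpha^3) + 3\eta \wedge \tr(A\alpha^2)
\end{align*}
is closed as well. So $d\tr(\alpha^3) = 3\omega \wedge \tr(A\alpha^2)$, and therefore
\begin{align*}
3\tr(A^2)\,\omega \wedge \omega = d\Big( \tr(\alpha^3) + 3\omega \wedge \tr(A\alpha) \Big).
\end{align*}

Pull this identity back to $\Rb^4$ by $y \mapsto \exp(\sum y_i\xi_i)$. The left side becomes $6\tr(A^2)$ times the volume form, and the right side is the differential of a form with bounded coefficients. Stokes' theorem on a cube of side $R$ gives $\abs{\tr(A^2)}R^4 \leq CR^3$. Hence $\tr(A^2)=0$. Since $A$ is diagonalizable with imaginary eigenvalues, $A=0$, and $T$ acts trivially. \qed

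\end{document}
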